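\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Optimal endpoint estimates for rough commutators]{Optimal Angular Conditions in Weak Endpoint Estimates for Commutators of Rough Singular Integrals}
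\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge2$, $m\ge1$, $b\in\BMO(\Rd)$, and consider the truncated commutators
\[
T^m_{\Omega,b,t}f(x)=\int_{|x-y|>t}\bigl(b(x)-b(y)\bigr)^m\frac{\Omega(x-y)}{|x-y|^d}f(y)\dd y .
\]
Suppose that $\Omega$ has mean zero, that its odd part is in $L(\log L)^m(\Sd)$, and that its even part is in $L(\log L)^{m+1}(\Sd)$. We prove the weak $L(\log L)^m$ estimate for the weak quadratic variation of this family. This quantity dominates the maximal commutator, the $q$-variations with $q>2$, and the jump functions of all sizes simultaneously. Neither angular class can be replaced by a larger Orlicz class. For $m=1$, the hypothesis $L(\log L)^2$ of Hu--Tao and Lin--Xue is therefore optimal for even kernels, and drops to $L\log L$ for odd kernels. We also treat kernels in a logarithmic Hardy class.
\end{abstract}

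\maketitle
\tableofcontents

\section{Introduction}

This paper determines the Orlicz conditions on a rough homogeneous kernel under which its commutators with BMO functions satisfy the weak endpoint estimate. We first review what is known.

\subsection{Background}

Let $d\ge2$, and let $\Omega\in L^1(\Sd)$ have mean zero. Put $K_\Omega(x)=\Omega(x/|x|)|x|^{-d}$, and write $\Omega_{\rm o}$ and $\Omega_{\rm e}$ for the odd and even parts of $\Omega$. For $b\in\BMO(\Rd)$, an integer $m\ge0$ and $t>0$, set
\begin{equation}\label{eq:def}
T^m_{\Omega,b,t}f(x)=\int_{|x-y|>t}\bigl(b(x)-b(y)\bigr)^mK_\Omega(x-y)f(y)\dd y,
\qquad T^{m,*}_{\Omega,b}f=\sup_{t>0}|T^m_{\Omega,b,t}f|.
\end{equation}

The case $m=0$ is the rough singular integral. Calder\'on and Zygmund \cite{CZ} proved its $L^p$ boundedness, $1<p<\infty$, when $\Omega_{\rm o}\in L^1$ and $\Omega_{\rm e}\in L\log L$. Connett \cite{Con} and Ricci and Weiss \cite{RW} replaced $L\log L$ by the Hardy space $H^1(\Sd)$. After work of Christ and Rubio de Francia \cite{CR} and Hofmann \cite{Hof}, Seeger \cite{See} obtained weak type $(1,1)$ in all dimensions for $\Omega\in L\log L$. Under the same hypothesis, Lai \cite{Lai} treated the maximal truncation, and Bhojak and Shrivastava \cite{BS} treated the variation and jump operators, whose $L^p$ theory is in \cite{CJRW,JSW,DHL}. Sparse bounds and non-convolution kernels are studied in \cite{Wu,LaiXu}.

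We turn to commutators, whose $L^p$ theory starts with Coifman, Rochberg and Weiss \cite{CRW}. Let $\Phi_m(u)=u\log^m(e+u)$. For smooth kernels, P\'erez \cite{Per} found that the substitute for weak type $(1,1)$ is a distributional inequality involving $\Phi_m$. For rough kernels, Hu \cite{Hu} proved $L^p$ bounds when $\Omega\in L(\log L)^{m+1}$, and strong type variational bounds appear in \cite{CDHL}. The endpoint estimate for the principal value with $m=1$ is due to Lan, Tao and Hu \cite{LTH} for $\Omega\in L^q$, $q>1$, and to Hu and Tao \cite{HT} for $\Omega\in L(\log L)^2$. Recently Lin and Xue \cite{LX} proved
\begin{equation}\label{eq:LX}
\bigl|\{T^{1,*}_{\Omega,b}f>\lambda\}\bigr|\lesssim_{\Omega,b}\int_{\Rd}\Phi_1\Bigl(\frac{|f|}{\lambda}\Bigr),
\qquad \Omega\in L(\log L)^2(\Sd).
\end{equation}

These endpoint results place the same requirement on $\Omega_{\rm o}$ and $\Omega_{\rm e}$, and they do not decide whether it is needed.

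\medskip
\noindent{\bf Question.} What is the weakest size condition on $\Omega$ that implies \eqref{eq:LX}, or its analogue of order $m$?

\subsection{Main results}

We answer this question for an operator larger than $T^{m,*}_{\Omega,b}$. Let $F$ be a complex function on a subset of $\R$. Taking suprema over all $n$ and all $s_1<t_1\le s_2<t_2\le\dots\le s_n<t_n$, define
\[
W(F)=\sup\frac1{\sqrt n}\sum_{i=1}^n|F(t_i)-F(s_i)|,\qquad
V^q(F)=\sup\Bigl(\sum_{i=1}^n|F(t_i)-F(s_i)|^q\Bigr)^{1/q}.
\]
We call the seminorm $W$ the \emph{weak quadratic variation}. Let $\mathcal N_\alpha(F)$ be the largest $n$ for which all $n$ increments can exceed $\alpha$ in modulus, and put $\Lambda(F)=\sup_{\alpha>0}\alpha\,\mathcal N_\alpha(F)^{1/2}$. The $i$th largest increment is at most $\Lambda(F)i^{-1/2}$, so
\begin{equation}\label{eq:compare}
\Lambda(F)\le W(F)\le2\Lambda(F),\qquad V^q(F)\lesssim_qW(F)\quad(q>2).
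\end{equation}
Set
\[
\W^m_{\Omega,b}f(x)=W\bigl(t\mapsto T^m_{\Omega,b,t}f(x)\bigr).
\]
The truncations tend to zero as $t\to\infty$, and hence $T^{m,*}_{\Omega,b}f\le\W^m_{\Omega,b}f$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $m\ge1$ and $b\in\BMO(\Rd)$. Suppose that $\Omega$ has mean zero and
\begin{equation}\label{eq:hyp}
\Omega_{\rm o}\in L(\log L)^m(\Sd),\qquad \Omega_{\rm e}\in L(\log L)^{m+1}(\Sd).
\end{equation}
Then $\W^m_{\Omega,b}$ is bounded on $L^2(\Rd)$, and for all $\lambda>0$,
\begin{equation}\label{eq:main}
\bigl|\{x\in\Rd:\W^m_{\Omega,b}f(x)>\lambda\}\bigr|\lesssim_{\Omega,b}\int_{\Rd}\Phi_m\Bigl(\frac{|f(x)|}{\lambda}\Bigr)\dd x .
\end{equation}
The same conclusions hold for $m=0$ if $\Omega\in L\log L(\Sd)$ has mean zero.
\end{theorem}

For $m=1$, Theorem \ref{thm:main} contains \eqref{eq:LX} and removes a full logarithm from the hypothesis on the odd part. To our knowledge this gain is new even for the principal value operator. By \eqref{eq:compare}, the theorem also gives endpoint variation and jump inequalities, and the almost everywhere existence of the principal value. For $m=0$ it strengthens \cite{BS}, because the supremum over the jump size is now taken pointwise.

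Both conditions in \eqref{eq:hyp} are best possible.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $m\ge1$. There is $b\in\BMO(\Rd)$ with the following property. Let $\nu\in\{m,m+1\}$, and let $\Psi$ be a Young function with
\[
\liminf_{u\to\infty}\Psi(u)/\Phi_\nu(u)=0 .
\]
Then there is a mean zero $\Omega$ with $\Psi(|\Omega|)\in L^1(\Sd)$, odd if $\nu=m$ and even if $\nu=m+1$, such that \eqref{eq:main} fails even with $T^{m,*}_{\Omega,b}$ in place of $\W^m_{\Omega,b}$. Moreover, $T^{m,*}_{\Omega,b}$ is unbounded on $L^p(\Rd)$ for every $1<p<\infty$.
\end{theorem}

Thus an Orlicz class of odd kernels is admissible exactly when it lies in $L(\log L)^m$, and an Orlicz class of even kernels exactly when it lies in $L(\log L)^{m+1}$.

One can go further by using cancellation. An \emph{atom} is a mean zero function $a$ on $\Sd$ supported in a cap of radius $r\le2$, with $|a|\le r^{1-d}$. Let $\|\omega\|_{H^1}$ be the infimum of $\sum|c_i|$ over all atomic expansions $\omega=\sum c_ia_i$. Let $\mathcal H_m$ consist of the sums
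\[
\sum_{N\ge2}\beta_N\omega_N,\qquad \|\omega_N\|_{H^1}\le1,\quad\|\omega_N\|_\infty\le2^N,\quad\sum_NN^m|\beta_N|<\infty .
\]

\begin{theorem}\label{thm:hardy}
For $m\ge1$, the conclusions of Theorem \ref{thm:main} hold whenever $\Omega$ is the sum of an odd function in $L(\log L)^m(\Sd)$ and a function in $\mathcal H_m$.
\end{theorem}

This is an endpoint version, for commutators, of the theorem of Connett and Ricci--Weiss. By Lemma \ref{lem:blocks} and the classical embedding of $L\log L$ in $H^1$, the class $\mathcal H_m$ contains all mean zero functions in $L(\log L)^{m+1}$. It also contains even functions outside that space. An example is the even part of $\sum N^{-m-2}a_N$, where $N$ is large and the $a_N$ are atoms of modulus $2^N$ on disjoint caps of radius $2^{-N/(d-1)}$ in one hemisphere.

We do not settle the analogue of \eqref{eq:hyp} for $m=0$, that is, weak type $(1,1)$ for odd $\Omega\in L^1$. Our gain for odd kernels uses the logarithm in $\Phi_m$.

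\medskip
\noindent{\bf Sketch and novelty of the proof.}
We split $\Omega$ into pieces with $L^1$ norm at most $1$ and $L^\infty$ norm at most $2^N$, in the spirit of \cite{AP}. Each piece is estimated in $L^1+L^2$ outside one fixed exceptional set, so that the estimates can be added. A general piece costs $N^{m+1}$, and we must show that an odd piece costs only $N^m$.

To do so we cut $f$ at height $2^N$. Above this height, the logarithm in $\Phi_m$ pays for one factor $N$. Below it, we use an $L^p$ bound of size $p'N^m$, valid for $2\le p'\le N$, and extrapolate as in Yano \cite{Yan}. That bound comes from interpolating, with parameter $1/N$, between the method of rotations and a crude weighted estimate.

The interaction of a bad cube $Q$ with much larger scales needs no microlocal analysis of commutators. We approximate $(b(x)-b_Q)^k$ by a combination of exponentials $e^{i\eta(b(x)-b_Q)}$. Each of these is a unimodular function of $x$ times a unimodular constant attached to $Q$, so Seeger's estimates apply unchanged. The endpoint theorems of \cite{Lai,BS,HT,LX} are not used, although we borrow several of their devices, as indicated below.

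\medskip
The paper is arranged as follows. Section \ref{sec:prelim} collects facts on BMO, interpolation and the seminorm $W$. Section \ref{sec:reduction} reduces the endpoint estimate to two propositions, which are proved in Sections \ref{sec:strong} and \ref{sec:decay}. Section \ref{sec:final} completes the proofs of the three theorems.

\medskip
\noindent{\bf Notation.} Surface measure is $\sigma$, the Hardy--Littlewood maximal operator is $M$, and $p'=p/(p-1)$. For a cube $Q$, we write $\ell(Q)$ for its side length, $aQ$ for its concentric dilate, and $g_Q$ for the mean of $g$ over $Q$. Constants in $\lesssim$ depend only on $d$ and $m$, unless subscripts indicate otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{BMO estimates}

In Sections \ref{sec:prelim}--\ref{sec:decay}, $b$ is real and $\|b\|_{\BMO}\le1$. The John--Nirenberg theorem \cite{JN} provides $c_0=c_0(d)>0$ such that
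\begin{equation}\label{eq:JN}
\frac1{|Q|}\int_Qe^{2c_0|b-b_Q|}\le2\qquad\text{for all cubes }Q .
\end{equation}
Hence $[e^{2\tau b}]_{A_2}\le4$ for $|\tau|\le c_0$. Also $|b_Q-b_R|\lesssim1+\log(\ell(R)/\ell(Q))$ if $Q\subset R$. By considering whether $u\le e^{c_0v/2}$, one sees that
\begin{equation}\label{eq:young}
uv^k\lesssim\Phi_m(u)+e^{c_0v}\qquad(u,v\ge0,\ 0\le k\le m).
\end{equation}

We check that \eqref{eq:def} makes sense when $\Omega\in L^1$ and $\Phi_m(|f|)\in L^1$. For a ball $B$ and $t>0$, polar coordinates give
\[
\int_B|K_\Omega(x-y)|\chi_{\{|x-y|>t\}}\dd x\lesssim_{B,t}\|\Omega\|_1(1+|y|)^{-1}.
\]
Moreover, $(1+|b(y)|)^m|f(y)|(1+|y|)^{-1}$ is integrable. This is clear on the set where $|b(y)|\le C\log(e+|y|)$. On the complement it follows from \eqref{eq:young}: the function $e^{c_0|b|}$ is integrable there for large $C$, because $\int_{|y|<R}e^{2c_0|b|}$ grows polynomially in $R$. So for almost every $x$, the integrals \eqref{eq:def} converge absolutely for all $t>0$.

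By dominated convergence and Fatou's lemma, it now suffices to prove our estimates for bounded, compactly supported $f$. We also obtain $\W^m_{\Omega,b}f\le\sum|\beta_i|\W^m_{\omega_i,b}f$ whenever $\Omega=\sum\beta_i\omega_i$ with $\sum|\beta_i|\|\omega_i\|_1<\infty$.

\subsection{Interpolation results}

\begin{theorem}[Stein--Weiss \cite{SW}]\label{thm:SW}
Let $T$ be linear, let $u_0,u_1$ be positive functions, and suppose that $\|u_iTf\|_{p_i}\le M_i\|u_if\|_{p_i}$ for $i=0,1$, where $1\le p_i<\infty$. If $0\le\vartheta\le1$, $1/p=(1-\vartheta)/p_0+\vartheta/p_1$ and $u=u_0^{1-\vartheta}u_1^\vartheta$, then
\[
\|uTf\|_p\le M_0^{1-\vartheta}M_1^\vartheta\|uf\|_p .
\]
\end{theorem}

By monotone convergence, the parameter $t$ can always be restricted to a finite set, provided that the bounds do not depend on this set. The seminorm $W$ can then be linearized, so Theorem \ref{thm:SW} applies to our operators. Likewise, an operator of this kind that has weak type $(1,1)$ and strong type $(2,2)$ has norm $O(q')$ on $L^q$, $1<q\le2$, by the Marcinkiewicz and Riesz--Thorin theorems.

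\subsection{The weak quadratic variation}

The results of this subsection hold for all $d\ge1$. We have
\begin{equation}\label{eq:WV}
W(F)\le V^2(F)\le V^1(F),\qquad V^2(F)^2\le2V^1(F)\sup|F| .
\end{equation}
If functions $r_k$ vanish outside pairwise disjoint intervals $I_k$, then
\begin{equation}\label{eq:patch}
V^2\Bigl(\sum_kr_k\Bigr)^2\lesssim\sum_k\Bigl(\sup|r_k|^2+V^2(r_k|_{I_k})^2\Bigr),
\end{equation}
since at most two increments have exactly one endpoint in a given $I_k$. For absolutely continuous $F$,
\begin{equation}\label{eq:sob}
V^2(F)^2\le4\int|F||F'| .
\end{equation}
To see this, apply $(u-v)^2\le2\bigl|u|u|-v|v|\bigr|$ to the real and imaginary parts of $F$.

Let $\E_k$ denote averaging over the dyadic cubes of side $2^k$. The next lemma uses the stopping times from the proof of the jump inequality (see \cite{PX,JSW}). The additional point is that all jump sizes can be handled at once.

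\begin{lemma}\label{lem:mart}
For $1<p<\infty$, we have $\|W(k\mapsto\E_kf)\|_p\lesssim_p\|f\|_p$.
\end{lemma}

\begin{proof}
We may take $f$ real and restrict $k$ to a finite interval. This gives a martingale $f_0,\dots,f_n$. Put $d_i=f_i-f_{i-1}$, $S^2=\sum d_i^2$ and $f^*=\max|f_i|$.

For $\alpha>0$, let $\nu_0=0$, and let $\nu_{r+1}$ be the first $i>\nu_r$ with $|f_i-f_{\nu_r}|>\alpha$, or $\infty$ if there is none. Set $v_i=f_{i-1}-f_{\nu_r}$ for $\nu_r<i\le\nu_{r+1}$. The sequence $v_i$ is predictable and $|v_i|\le\alpha$. So $Y_\alpha=\sum v_id_i$ satisfies $\|Y_\alpha\|_p\lesssim_p\alpha\|f\|_p$, by Burkholder's inequality for martingale transforms \cite{Bur}. If $|f_t-f_s|>2\alpha$, then $(s,t]$ contains some $\nu_r$. Expanding the squares, we get
\[
\alpha^2\mathcal N_{2\alpha}\le\sum_r(f_{\nu_{r+1}\wedge n}-f_{\nu_r\wedge n})^2=S^2+2Y_\alpha .
\]

Fix $\lambda>0$. On $\{f^*\le\lambda\}$ we have $\mathcal N_\alpha=0$ for $\alpha\ge2\lambda$. Every $\alpha<2\lambda$ lies in $[2\alpha_i,4\alpha_i)$ for some $\alpha_i=2^{-i}\lambda$, $i\ge1$. On this set, therefore, $\Lambda^2\le16(S^2+2\sum_i|Y_{\alpha_i}|)$. Since $\|\sum_i|Y_{\alpha_i}|\|_p\lesssim_p\lambda\|f\|_p$, it follows that
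\[
|\{\Lambda>7\lambda\}|\le|\{f^*>\lambda\}|+|\{S>\lambda\}|+\Bigl|\Bigl\{\sum_i|Y_{\alpha_i}|>\lambda^2\Bigr\}\Bigr|\lesssim_p\lambda^{-p}\|f\|_p^p .
\]
This holds for all $1<p<\infty$. Now use \eqref{eq:compare} and Marcinkiewicz interpolation.
\end{proof}

Choose a Schwartz function $\phi$ with $\widehat\phi=1$ for $|\xi|\le1$ and $\widehat\phi=0$ for $|\xi|\ge2$. Put
\[
\phi_k=2^{-kd}\phi(2^{-k}\cdot),\qquad P_kf=\phi_k*f,\qquad\Delta_k=P_k-P_{k+1}.
\]
The symbol of $\Delta_k$ is supported in $\mathcal A_k=\{1/2\le2^k|\xi|\le2\}$.

\begin{lemma}\label{lem:LP}
Let $[w]_{A_2}\le4$, and let $F_j\in L^2$ be finitely many functions with $\widehat F_j$ supported in $\mathcal A_j$. Then
\[
\Bigl\|W\Bigl(k\mapsto\sum_{j>k}F_j\Bigr)\Bigr\|_{L^2(w)}^2\lesssim\sum_j\|F_j\|_{L^2(w)}^2 .
\]
\end{lemma}

\begin{proof}
We first compare $P_k$ with $\E_k$, as in \cite{JSW}. If $\widehat g$ is supported in $\mathcal A_j$, then
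\[
\|(P_k-\E_k)g\|_2\lesssim2^{-|j-k|/2}\|g\|_2 .
\]
For $j>k$ we have $P_kg=g$, and this is Poincar\'e's inequality. For $j\le k-2$ we have $P_kg=0$ and $g=\psi_j*g$, where $\psi_j$ is the $L^1$ dilate of a fixed Schwartz function of mean zero. The kernel of $g\mapsto\E_k(\psi_j*g)$ has integral $O(2^{j-k})$ in $y$ and $O(1)$ in $x$, so Schur's test applies. The other two values of $j$ are trivial.

It follows that $\sum_k\|(P_k-\E_k)f\|_2^2\lesssim\|f\|_2^2$. By Lemma \ref{lem:mart}, $f\mapsto W(k\mapsto P_kf)$ is bounded on $L^2$. Its kernel satisfies $\sum_k|\phi_k(x)|\lesssim|x|^{-d}$ and $\sum_k|\nabla\phi_k(x)|\lesssim|x|^{-d-1}$. It is thus a Banach space valued Calder\'on--Zygmund operator, and so it is bounded on $L^2(w)$ \cite{RRT}.

With $F=\sum F_j$, we have
\[
\sum_{j>k}F_j=P_kF-P_kF_k-P_kF_{k-1}.
\]
The weighted Littlewood--Paley inequality \cite{Kur} gives $\|F\|_{L^2(w)}^2\lesssim\sum\|F_j\|_{L^2(w)}^2$, which handles the first term. The other two terms have $V^2$ norm at most $C(\sum_j(MF_j)^2)^{1/2}$, and $M$ is bounded on $L^2(w)$.
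\end{proof}

\section{Reduction of the main theorem}\label{sec:reduction}

\noindent{\bf Normalizations.}
The polarization identity
\[
z_1\cdots z_m=\frac1{2^mm!}\sum_{\eps_i=\pm1}\eps_1\cdots\eps_m(\eps_1z_1+\dots+\eps_mz_m)^m
\]
reduces complex symbols to real ones. It also extends our estimates to commutators with $m$ different symbols. Since $\Phi_m(Cu)\lesssim_C\Phi_m(u)$, we may assume that $\|b\|_{\BMO}\le1$ and $\lambda=1$.

For use in Theorem \ref{thm:hardy}, we allow more general truncations. In Sections \ref{sec:reduction}--\ref{sec:decay}, $\rho$ is any norm with
\begin{equation}\label{eq:rho}
|x|/3\le\rho(x)\le|x|,
\end{equation}
and the condition $|x-y|>t$ in \eqref{eq:def} is replaced by $\rho(x-y)>t$. No constant will depend on $\rho$. We write $T^k_{\omega,t}$ and $\W^k_\omega$, dropping $b$, and we omit $k$ when it is zero. Throughout, $m\ge0$ and $0\le k\le m$.

\medskip
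\noindent{\bf Decomposition of the kernel into blocks.}

\begin{definition}
Let $N\ge2$ be an integer. An $N$-block is a mean zero function $\omega$ on $\Sd$ with $\|\omega\|_1\le1$ and $\|\omega\|_\infty\le2^N$. It is called regular if
\begin{equation}\label{eq:regular}
\|\W_\omega f\|_q\lesssim q'\|f\|_q\qquad(1<q\le2),
\end{equation}
with a constant depending only on $d$.
\end{definition}

\begin{lemma}\label{lem:blocks}
Let $\nu\ge0$, and let $\Omega\in L(\log L)^\nu(\Sd)$ have mean zero. Then $\Omega=\sum_{n\ge1}\beta_n\omega_n$, where $\omega_n$ is a $2n$-block, $\beta_n>0$ and $\sum n^\nu\beta_n<\infty$. If $\Omega$ is odd, so is each $\omega_n$.
\end{lemma}

\begin{proof}
Let $\Omega_1=\Omega\chi_{\{|\Omega|\le2\}}$ and $\Omega_n=\Omega\chi_{\{2^{n-1}<|\Omega|\le2^n\}}$ for $n\ge2$. Put $\beta_n=2\|\Omega_n\|_1+2^{1-n}$. Define $\omega_n$ by subtracting from $\Omega_n$ its mean and dividing by $\beta_n$.
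\end{proof}

\noindent{\bf Two key estimates.}
The first is proved in Section \ref{sec:strong}.

\begin{proposition}\label{prop:strong}
Let $\omega$ be an $N$-block.
\begin{enumerate}[(a)]
\item We have $\|\W^k_\omega f\|_2\lesssim N^{k+1}\|f\|_2$.
\item If $\omega$ is regular and $2\le p'\le N$, then $\|\W^k_\omega f\|_p\lesssim p'N^k\|f\|_p$.
\item If $\omega$ is odd, then it is regular.
\end{enumerate}
\end{proposition}

To state the second, choose $\varphi\in C_c^\infty((1/4,1))$ with $\varphi\ge0$ and $\sum_j\varphi(2^{-j}r)=1$ for $r>0$. Put
\[
K_j(x)=\varphi(2^{-j}|x|)K_\omega(x),\qquad K_{j,t}=K_j\chi_{\{\rho>t\}} .
\]
Let $\Q$ be a family of disjoint dyadic cubes with $\sum_{Q\in\Q}|Q|\le A<\infty$, and write $\ell(Q)=2^{j(Q)}$. Given functions $a_Q$ supported in $Q$, set
\begin{equation}\label{eq:G}
G^k_s(x,t)=\sum_{Q\in\Q}\bigl(b(x)-b_Q\bigr)^k\,K_{j(Q)+s,t}*a_Q(x).
\end{equation}
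Variations of $G^k_s$ are always taken in $t$.

\begin{proposition}\label{prop:decay}
There is $\delta=\delta(d,m)>0$ such that, if $\int a_Q=0$ and $\|a_Q\|_1\le|Q|$ for all $Q\in\Q$, then
\[
\|V^2(G^k_s)\|_2\lesssim2^{-\delta s}\|\omega\|_\infty A^{1/2}\qquad(s\ge4).
\]
\end{proposition}

This is proved in Section \ref{sec:decay}. In the rest of the present section we assume both propositions.

\medskip
\noindent{\bf Calder\'on--Zygmund decomposition.}
Fix a nonzero, bounded, compactly supported $f$, and put $A=\int\Phi_m(|f|)$. Let $\Q$ consist of the maximal dyadic cubes on which the mean of $\Phi_m(|f|)$ exceeds $1$, and let $U$ be their union. Then $U$ is bounded, and
\begin{equation}\label{eq:CZ}
\sum_{Q\in\Q}|Q|\le A,\qquad\int_Q\Phi_m(|f|)\le2^d|Q|,\qquad|f|\le1\ \text{ a.e. outside }U .
\end{equation}
The set $E=\bigcup_{Q\in\Q}17Q$ has measure $O(A)$. For $G\ge0$, define
\[
\|G\|_X=\inf\bigl\{A^{-1}\|G_1\|_1+A^{-1/2}\|G_2\|_2:\ G_1,G_2\ge0,\ G\le G_1+G_2\text{ outside }E\bigr\}.
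\]
This functional is homogeneous, monotone and countably subadditive. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
|\{G>1\}|\lesssim\bigl(1+\|G\|_X^2\bigr)A .
\end{equation}
Neither $E$ nor $X$ depends on the kernel.

\begin{lemma}\label{lem:bad}
Let $\omega$ be an $N$-block such that $\W^k_\omega$ has norm at most $B$ on $L^2$ for $0\le k\le m$. If $h=f\chi_S$ with $S\subset U$ measurable, then
\[
\|\W^m_\omega h\|_X\lesssim B+N^m+N^{m+1}\|h\|_1/A .
\]
\end{lemma}

\begin{proof}
Write
\[
(b_Q-b)^{m-k}h\chi_Q=a_{Q,k}+c_{Q,k}\chi_Q ,
\]
where $c_{Q,k}$ is the mean of the left side over $Q$. By \eqref{eq:JN}, \eqref{eq:young} and \eqref{eq:CZ},
\begin{equation}\label{eq:atoms}
|c_{Q,k}|\lesssim1,\qquad\|a_{Q,k}\|_1\lesssim|Q|,\qquad\sum_Q\|a_{Q,m}\|_1\le2\|h\|_1 .
\end{equation}
Expanding $b(x)-b(y)=(b(x)-b_Q)+(b_Q-b(y))$ gives
\[
T^m_{\omega,t}h=\sum_{k=0}^m\binom mk\sum_Q(b-b_Q)^k\bigl(c_{Q,k}T_{\omega,t}\chi_Q+T_{\omega,t}a_{Q,k}\bigr).
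\]
The sums converge absolutely, since the truncated kernel is bounded and $\sum_Q|b_Q|^k|Q|\le\int_U|b|^k<\infty$.

For the terms with $c_{Q,k}$, we expand $b(x)-b_Q=(b(x)-b(y))+(b(y)-b_Q)$ and obtain
\[
\sum_Qc_{Q,k}(b-b_Q)^kT_{\omega,t}\chi_Q=\sum_{i=0}^k\binom kiT^i_{\omega,t}g_{k,i},\qquad
g_{k,i}=\sum_Qc_{Q,k}(b-b_Q)^{k-i}\chi_Q .
\]
Since $\|g_{k,i}\|_2^2\lesssim A$, these terms contribute $O(B)$.

Define $G^k_s$ by \eqref{eq:G} with $a_Q=a_{Q,k}$. It vanishes outside $E$ when $s\le3$. So outside $E$,
\[
\sum_Q(b-b_Q)^kT_{\omega,t}a_{Q,k}=\sum_{s\ge4}G^k_s(\cdot,t).
\]
Proposition \ref{prop:decay} gives
\[
\sum_{s\ge4,\ s>N/\delta}\|V^2(G^k_s)\|_2\lesssim A^{1/2}.
\]

Now let $4\le s\le N/\delta$. Fix $Q$ and $y\in Q$. Put $j=j(Q)+s$, and let $J\supset Q$ be the dyadic cube of side $2^j$. Then $K_j(\cdot-y)$ is supported in $3J$, and $|b_{3J}-b_Q|\lesssim N$. By considering whether $v\le N/c_0$, we see that $v^k|\omega|\lesssim N^k|\omega|+e^{2c_0v}$ for $v\ge0$. Taking $v=|b(x)-b_{3J}|$ and using \eqref{eq:JN}, we get
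\[
\int|b(x)-b_Q|^k|K_j(x-y)|\dd x\lesssim N^k .
\]
Consequently
\[
\sum_{4\le s\le N/\delta}\|V^1(G^k_s)\|_1\lesssim N^{k+1}\sum_Q\|a_{Q,k}\|_1 .
\]
By \eqref{eq:atoms}, this is $O(N^mA)$ if $k<m$, and $O(N^{m+1}\|h\|_1)$ if $k=m$. The lemma follows from \eqref{eq:WV}.
\end{proof}

\noindent{\bf The estimate for one block.}

\begin{proposition}\label{prop:block}
Every $N$-block $\omega$ satisfies $\|\W^m_\omega f\|_X\lesssim N^{m+1}$. If $\omega$ is regular and $m\ge1$, then $\|\W^m_\omega f\|_X\lesssim N^m$.
\end{proposition}

\begin{proof}
We have $\|f\chi_{U^c}\|_2^2\le A$. The first assertion follows by applying Proposition \ref{prop:strong}(a) to $f\chi_{U^c}$ and Lemma \ref{lem:bad} to $f\chi_U$.

Let $\omega$ be regular and $m\ge1$. By Proposition \ref{prop:strong}(b) with $p=2$, we may take $B\approx N^m$ in Lemma \ref{lem:bad}. Write
\[
f=g+\sum_{n=2}^Nf_n+h,\qquad g=f\chi_{\{|f|\le2\}},\quad f_n=f\chi_{\{2^{n-1}<|f|\le2^n\}},\quad h=f\chi_{\{|f|>2^N\}} .
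\]
Since $\|g\|_2^2\le2A$, we have $\|\W^m_\omega g\|_X\lesssim N^m$. Since $m\ge1$,
\begin{equation}\label{eq:levels}
N\|h\|_1+\sum_nn\|f_n\|_1\lesssim A .
\end{equation}
The function $h$ vanishes almost everywhere outside $U$. So Lemma \ref{lem:bad} and \eqref{eq:levels} give $\|\W^m_\omega h\|_X\lesssim N^m$.

For $2\le n\le N$, choose $p$ with $p'=n$, so that $n(p-1)\le2$. Put $G=(nN^m)^{-1}\W^m_\omega f_n$. Proposition \ref{prop:strong}(b) gives
\[
\int G^p\lesssim\int|f_n|^p\le4\|f_n\|_1 .
\]
Therefore
\[
\int_{G>4^{-n}}G\le16\int G^p\lesssim\|f_n\|_1,\qquad
\int_{G\le4^{-n}}G^2\le16\cdot4^{-n}\int G^p\lesssim4^{-n}A .
\]
This shows that
\[
\|\W^m_\omega f_n\|_X\lesssim nN^m\bigl(\|f_n\|_1/A+2^{-n}\bigr).
\]
By \eqref{eq:levels}, the sum over $n$ is $O(N^m)$.
\end{proof}

\section{Proof of Proposition \ref{prop:strong}}\label{sec:strong}

We begin with a weighted estimate, based on the Littlewood--Paley method of Duoandikoetxea and Rubio de Francia \cite{DR}. It is also valid for $d=1$.

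\begin{lemma}\label{lem:weighted}
Let $\omega$ be an $N$-block, $0\le\vartheta\le1/2$ and $|\tau|\le c_0\vartheta$. Then
\[
\|e^{\tau b}\,\W_\omega f\|_2\lesssim N2^{\vartheta N}\|e^{\tau b}f\|_2 .
\]
\end{lemma}

\begin{proof}
Restrict $t$ to $[2^{-n},2^n)$, and let $j$ range over $-n\le j<n$. Put
\[
\Gamma_{j,t}=K_\omega\chi_{\{\max(t,2^j)<\rho\le2^{j+1}\}},\qquad
U^l_tf=\sum_j\Gamma_{j,t}*\Delta_{j-l}f\quad(l\in\Z).
\]
Then $T_{\omega,t}f-T_{\omega,2^n}f=\sum_lU^l_tf$.

Fix $l$. Write $g_j=\Delta_{j-l}f$ and $F_j(t)=\Gamma_{j,t}*g_j$, and let $v_j$ be the $V^2$ norm of $F_j$ on $[2^j,2^{j+1}]$. Since $F_j(2^{j+1})=0$, we have $\sup_t|F_j(t)|\le v_j$. For $2^i\le t<2^{i+1}$,
\[
U^l_tf=\sum_{j>i}F_j(2^j)+F_i(t).
\]
Apply Lemma \ref{lem:LP}, with a shift of the index, to the first term, and \eqref{eq:patch} to the second. For $[w]_{A_2}\le4$ we obtain
\begin{equation}\label{eq:longshort}
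\|W(t\mapsto U^l_tf)\|_{L^2(w)}^2\lesssim\sum_j\|v_j\|_{L^2(w)}^2 .
\end{equation}

\medskip
\noindent{\bf Weighted estimate.}
By \eqref{eq:WV}, $v_j\le|\Gamma_{j,2^j}|*|g_j|\lesssim2^NMg_j$. The weighted Littlewood--Paley inequality and \eqref{eq:longshort} show that $f\mapsto W(t\mapsto U^l_tf)$ has norm $O(2^N)$ on $L^2(w)$.

\medskip
\noindent{\bf Unweighted estimate.}
For $2^j\le t\le2^{j+1}$,
\[
\widehat\Gamma_{j,t}(\xi)=\int_{\Sd}\omega(\theta)\int_{t/\rho(\theta)}^{2^{j+1}/\rho(\theta)}e^{-ir\theta\cdot\xi}\frac{\mathrm dr}r\dd\sigma(\theta).
\]
This vanishes at $\xi=0$, and the inner integral is $O(\min\{1,|2^j\theta\cdot\xi|^{-1/2}\})$. Hence, on $\mathcal A_{j-l}$,
\[
|\widehat\Gamma_{j,t}|\lesssim\kappa_l:=\min\{2^l,\,1,\,2^{N-l/2}\},
\]
and so $\|F_j(t)\|_2\lesssim\kappa_l\|g_j\|_2$. Also
\[
\partial_tF_j(t)(x)=-\frac1t\int_{\Sd}\omega(\theta)\,g_j\Bigl(x-\frac{t\theta}{\rho(\theta)}\Bigr)\dd\sigma(\theta),
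\]
which gives $\|\partial_tF_j(t)\|_2\le t^{-1}\|g_j\|_2$. By \eqref{eq:sob} and the Cauchy--Schwarz inequality, $\|v_j\|_2^2\lesssim\kappa_l\|g_j\|_2^2$. So the norm of $f\mapsto W(t\mapsto U^l_tf)$ on $L^2$ is $O(\kappa_l^{1/2})$.

\medskip
\noindent{\bf Interpolation.}
If $\vartheta>0$, take $w=e^{2\tau b/\vartheta}$ and apply Theorem \ref{thm:SW} with parameter $\vartheta$. The resulting norm on $L^2(e^{2\tau b})$ is $O(\kappa_l^{1/4}2^{\vartheta N})$, and this bound also holds for $\vartheta=0$. Since $\sum_l\kappa_l^{1/4}\lesssim N$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strong}(a) and (b)]
We use the conjugation method of \cite{CRW}. Let $r=c_0/(2N)$. Cauchy's formula gives
\[
T^k_{\omega,t}f=\frac{k!}{2\pi i}\int_{|z|=r}e^{zb}\,T_{\omega,t}(e^{-zb}f)\,\frac{\mathrm dz}{z^{k+1}} .
\]
By Minkowski's inequality, any estimate
\begin{equation}\label{eq:conj}
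\|e^{\tau b}\,\W_\omega g\|_p\le B\|e^{\tau b}g\|_p\qquad(|\tau|\le r)
\end{equation}
implies $\|\W^k_\omega f\|_p\lesssim N^kB\|f\|_p$. Lemma \ref{lem:weighted} with $\vartheta=1/N$ gives \eqref{eq:conj} for $p=2$ with $B\approx N$. This proves (a).

For (b), define $q$ by
\[
\frac1{p'}=\frac{1-1/N}{q'}+\frac1{2N}.
\]
Since $2\le p'\le N$, we have $p'\le q'\le2p'$. Lemma \ref{lem:weighted} with $\vartheta=1/2$ gives
\[
\|e^{N\tau b}\,\W_\omega g\|_2\lesssim N2^{N/2}\|e^{N\tau b}g\|_2\qquad(|\tau|\le r).
\]
Interpolate this with \eqref{eq:regular}, giving the weighted estimate the parameter $1/N$. We obtain \eqref{eq:conj} with
\[
B\lesssim(q')^{1-1/N}\bigl(N2^{N/2}\bigr)^{1/N}\lesssim p' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strong}(c)]
On $\R$, let $H_tf(x)=\int_{|r|>t}f(x-r)\,\mathrm dr/r$. By Lemma \ref{lem:weighted}, $f\mapsto W(t\mapsto H_tf)$ is bounded on $L^2(\R)$. We show that it has weak type $(1,1)$, following \cite{CJRW}.

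Let $\sum h_I$ be the bad part of the Calder\'on--Zygmund decomposition of $f$ at height $1$. For $x\notin\bigcup3I$, put $d_I=\operatorname{dist}(x,I)$. Then
\[
H_th_I(x)=H_{d_I}h_I(x)\,\chi_{(0,d_I]}(t)+r_I(t).
\]
Here $|H_{d_I}h_I(x)|\lesssim|I|^2/d_I^2$ by cancellation. The function $r_I$ vanishes outside $(d_I,d_I+|I|)$, and its supremum and total variation are $O(|I|/d_I)$. These intervals are disjoint as $I$ ranges over the intervals on one side of $x$. By \eqref{eq:WV} and \eqref{eq:patch},
\[
W\Bigl(t\mapsto\sum_IH_th_I(x)\Bigr)\lesssim\mathfrak m(x)+\mathfrak m(x)^{1/2},\qquad\mathfrak m(x)=\sum_I\frac{|I|^2}{d_I^2}.
\]
The integral of $\mathfrak m$ over the complement of $\bigcup3I$ is $O(\|f\|_1)$. Together with the $L^2$ bound for the good part, this proves weak type $(1,1)$. The norm on $L^q(\R)$ is therefore $O(q')$ for $1<q\le2$.

If $\omega$ is odd, then
\[
T_{\omega,t}f(x)=\frac12\int_{\Sd}\omega(\theta)\int_{|r|>t/\rho(\theta)}f(x-r\theta)\frac{\mathrm dr}r\dd\sigma(\theta).
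\]
The seminorm $W$ is unchanged by a dilation of $t$. Minkowski's inequality and Fubini's theorem now give \eqref{eq:regular}.
\end{proof}

\section{Proof of Proposition \ref{prop:decay}}\label{sec:decay}

The only microlocal input is the following form of Seeger's two main lemmas \cite[Section 2]{See}.

\begin{theorem}[Seeger]\label{thm:seeger}
There are $n_0\ge1$ and $0<\delta_0\le1$, depending only on $d$, with the following property. Let $H_j$ be supported in $\{2^{j-2}\le|x|\le2^{j+2}\}$, and suppose that
\begin{equation}\label{eq:radial}
r^{d+l}|\partial_r^lH_j(r\theta)|\le\mathcal M\qquad(0\le l\le n_0)
\end{equation}
for all $j$, $r$ and $\theta$. Let $\Q$ be a family of disjoint dyadic cubes with total measure at most $A$. Let $a_Q$ be supported in $Q$, with $\int a_Q=0$ and $\|a_Q\|_1\le|Q|$. Then for $s\ge4$ one can write $\sum_QH_{j(Q)+s}*a_Q=u_1+u_2$ with
\[
\|u_1\|_1\lesssim\mathcal M2^{-\delta_0s}A,\qquad\|u_2\|_2\lesssim\mathcal M2^{-\delta_0s}A^{1/2}.
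\]
\end{theorem}

Fix $s\ge4$ and assume that $\|\omega\|_\infty\le1$. The letter $J$ denotes a dyadic cube, of side $2^j$. Let $\Q(J)$ be the set of $Q\in\Q$ with $Q\subset J$ and $\ell(Q)=2^{j-s}$. Put
\[
a_J=\sum_{Q\in\Q(J)}a_Q,\qquad\mu_J=\frac1{|J|}\sum_{Q\in\Q(J)}|Q|,\qquad
D_k=\sum_J\mu_J\bigl(1+|b-b_J|\bigr)^k\chi_{3J}.
\]
For $Q\in\Q(J)$ we have
\begin{equation}\label{eq:size}
|K_j|*|a_Q|\lesssim\frac{|Q|}{|J|}\chi_{3J},\qquad|b-b_Q|\lesssim s\bigl(1+|b-b_J|\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:V1}
\sup_t|G^k_s|+V^1(G^k_s)\lesssim s^kD_k .
\end{equation}

\subsection{Size estimates and signed sums}

The duality argument in the next lemma is the one used for the $L^3$ estimates in \cite{LX}.

\begin{lemma}\label{lem:D}
For $1\le p<\infty$ and $k\ge0$, we have $\|D_k\|_p\lesssim_{p,k}A^{1/p}$.
\end{lemma}

\begin{proof}
The case $p=1$ follows from \eqref{eq:JN}, since $\sum\mu_J|J|\le A$. Let $p>1$, fix $1<r<p'$, and let $g\ge0$. H\"older's inequality and \eqref{eq:JN} give
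\[
\int D_kg\lesssim_{p,k}\sum_J\sum_{Q\in\Q(J)}|Q|\Bigl(\frac1{|3J|}\int_{3J}g^r\Bigr)^{1/r}
\lesssim\sum_{Q\in\Q}\int_Q\bigl(M(g^r)\bigr)^{1/r}\lesssim_pA^{1/p}\|g\|_{p'} .\qedhere
\]
\end{proof}

By \eqref{eq:V1}, Lemma \ref{lem:D} and Fatou's lemma, we may assume that $\Q$ is finite. As in \cite{BS}, we next merge Seeger's two bounds into one. Put $\delta_1=\delta_0/4$.

\begin{lemma}\label{lem:signed}
Suppose that $H_j$ satisfies \eqref{eq:radial} and vanishes wherever $\varphi(2^{-j}|x|)$ does. If $|c_J|\le1$, then
\[
\Bigl\|\sum_Jc_JH_j*a_J\Bigr\|_2+\Bigl(\sum_J\|H_j*a_J\|_2^2\Bigr)^{1/2}\lesssim\mathcal M2^{-\delta_1s}A^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $\mathcal M=1$ and put $u=\sum c_JH_j*a_J$. Then $|u|\lesssim D_0$, and $u=u_1+u_2$ as in Theorem \ref{thm:seeger}. At each point, either $|u|\le2|u_2|$ or $|u|\le2|u_1|$. Hence
\[
\|u\|_2^2\lesssim\|u_2\|_2^2+\int|u_1|^{1/2}D_0^{3/2}
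\le\|u_2\|_2^2+\|u_1\|_1^{1/2}\|D_0\|_3^{3/2}\lesssim2^{-\delta_0s/2}A .
\]
Averaging over random signs $c_J$ gives the bound for the square sum.
\end{proof}

\subsection{Maximal truncations}

Organizing the cubes into nested chains is an idea of Krause and Lacey \cite{KL}, used for rough kernels in \cite{Lai,BS}. We group each chain by accumulated mass, which makes the Rademacher--Menshov theorem unnecessary.

\begin{lemma}\label{lem:max}
With $\delta_2=\delta_1/(2n_0+6)$, we have $\|\sup_t|G^0_s|\|_2\lesssim2^{-\delta_2s}A^{1/2}$.
\end{lemma}

\begin{proof}
Let $\eps=2^{-2\delta_2s}$. Then $2^{-s}\le\eps\le1$ and $2^{-\delta_1s}=\eps^{n_0+3}$.

\medskip
\noindent{\bf A single cube.}
Put $R=\sup_J\sup_t|K_{j,t}*a_J|$. Choose a smooth $\psi$ with $0\le\psi\le1$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For integers $0\le i\le1/\eps$, set
\[
H^i_j(x)=K_j(x)\,\psi\bigl(\eps^{-1}2^{-j}\rho(x)-i\bigr).
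\]
These kernels satisfy \eqref{eq:radial} with $\mathcal M\lesssim\eps^{-n_0}$.

If $t\ge2^j$, then $K_{j,t}=0$. Otherwise let $i=\lfloor\eps^{-1}2^{-j}t\rfloor$. The difference $K_{j,t}-H^i_j$ is $O(2^{-jd})$, and it is supported in the shell $\{i\eps2^j\le\rho\le(i+1)\eps2^j\}$. The cubes of $\Q(J)$ have side at most $\eps2^j$. So those that meet a given translate of the shell have total measure $O(\eps2^{jd})$. Therefore
\[
|(K_{j,t}-H^i_j)*a_J|\lesssim\min(\eps,D_0)\le(\eps D_0)^{1/2},
\]
and it follows that
\[
R\lesssim(\eps D_0)^{1/2}+\Bigl(\sum_i\sum_J|H^i_j*a_J|^2\Bigr)^{1/2}.
\]
Lemmas \ref{lem:D} and \ref{lem:signed} give
\begin{equation}\label{eq:R}
\|R\|_2\lesssim\bigl(\eps^{1/2}+\eps^{-n_0-1/2}2^{-\delta_1s}\bigr)A^{1/2}\lesssim\eps^{1/2}A^{1/2}.
\end{equation}

\medskip
\noindent{\bf Nested chains.}
Sort the cubes $J=2^j(n+[0,1)^d)$ into $3^d$ classes, according to the residue of $(-1)^j(n-(1,\dots,1))$ modulo $3$. If $J$ and $J'$ are in the same class and $j\le j'$, the lower corners of $3J$ and $3J'$ differ by an element of $3\cdot2^j\Z^d$. Thus $3J$ and $3J'$ are nested or disjoint; this is the three lattice theorem of \cite{LN}.

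It suffices to treat the finite set $\mathcal C$ of cubes with $\mu_J>0$ in one class. For $J\in\mathcal C$ and integers $r\ge0$, define
\[
\tau(J)=\sum_{J'\in\mathcal C,\ 3J'\supsetneq3J}\mu_{J'},\qquad
\mathcal C_r=\{J\in\mathcal C:r\eps\le\tau(J)<(r+1)\eps\},\qquad
S_r=\sum_{J\in\mathcal C_r}K_j*a_J .
\]
By Lemma \ref{lem:signed}, $\|S_r\|_2\lesssim2^{-\delta_1s}A^{1/2}$ for every $r$.

Fix $x$. The cubes of $\mathcal C$ with $x\in3J$ form a chain $3J_1\supsetneq3J_2\supsetneq\cdots$, and
\[
\tau(J_n)=\mu_{J_1}+\dots+\mu_{J_{n-1}}\le D_0(x).
\]
We have $K_{j,t}=K_j$ if $2^j\ge12t$, and $K_{j,t}=0$ if $2^j\le t$. At most four scales remain. So, up to an error $O(R(x))$, the sum $\sum_{J\in\mathcal C}K_{j,t}*a_J(x)$ equals the sum of $K_j*a_J(x)$ over an initial segment $J_1,\dots,J_n$ of the chain.

Suppose that this segment is nonempty and $J_n\in\mathcal C_r$. The cubes of the segment outside $\mathcal C_r$ contribute exactly $S_0(x)+\dots+S_{r-1}(x)$. The cube $J_n$ contributes at most $R(x)$. The other cubes of the segment that lie in $\mathcal C_r$ have total mass $\sum\mu_J\le\min(\eps,D_0(x))$, and \eqref{eq:size} applies to them.

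If $D_0(x)\le1/\eps$, then $r\le\eps^{-2}$. If $D_0(x)>1/\eps$, we simply bound the whole sum by $CD_0(x)\le C\eps D_0(x)^2$. In both cases,
\[
\sup_t\Bigl|\sum_{J\in\mathcal C}K_{j,t}*a_J\Bigr|\lesssim\sum_{0\le r\le\eps^{-2}}|S_r|+R+(\eps D_0)^{1/2}+\eps D_0^2 .
\]
By \eqref{eq:R} and Lemma \ref{lem:D} with $p=1$ and $p=4$, the right side has $L^2$ norm at most
\[
C\bigl(\eps^{-2}2^{-\delta_1s}+\eps^{1/2}+\eps\bigr)A^{1/2}\lesssim\eps^{1/2}A^{1/2}.\qedhere
\]
\end{proof}

\subsection{Commutators and variation}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
For $u\in\R$ and $\eta>0$,
\[
\Bigl|u^k-\Bigl(\frac{e^{i\eta u}-1}{i\eta}\Bigr)^k\Bigr|\le k\eta|u|^{k+1}.
\]
Take $u=b(x)-b_Q$ and expand the power. The factors $e^{il\eta b(x)}$ are unimodular and independent of $Q$ and $t$. Together with \eqref{eq:size}, this yields
\[
\sup_t|G^k_s|\lesssim\eta^{-k}\sum_{l=0}^k\sup_t\Bigl|\sum_QK_{j(Q)+s,t}*\bigl(e^{-il\eta b_Q}a_Q\bigr)\Bigr|+\eta s^{k+1}D_{k+1}.
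\]
The functions $e^{-il\eta b_Q}a_Q$ satisfy the same hypotheses as $a_Q$, so Lemma \ref{lem:max} applies to them. Choosing $\eta=2^{-\delta_2s/(k+1)}$, we obtain
\[
\bigl\|\sup_t|G^k_s|\bigr\|_2\lesssim s^{k+1}2^{-\delta_2s/(k+1)}A^{1/2}.
\]
Finally, \eqref{eq:WV}, \eqref{eq:V1}, Lemma \ref{lem:D} and the Cauchy--Schwarz inequality give
\[
\|V^2(G^k_s)\|_2^2\le2\|V^1(G^k_s)\|_2\,\bigl\|\sup_t|G^k_s|\bigr\|_2\lesssim s^{2k+1}2^{-\delta_2s/(k+1)}A .
\]
The proposition follows with $\delta=\delta_2/(4m+4)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:hardy}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m\ge1$. Both $\Omega_{\rm o}$ and $\Omega_{\rm e}$ have mean zero. By Lemma \ref{lem:blocks},
\[
\Omega_{\rm o}=\sum_n\beta_n\omega_n,\qquad\Omega_{\rm e}=\sum_n\beta_n'\omega_n',\qquad
\sum_n\bigl(n^m\beta_n+n^{m+1}\beta_n'\bigr)<\infty ,
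\]
where $\omega_n$ and $\omega_n'$ are $2n$-blocks and $\omega_n$ is odd. Each $\omega_n$ is regular, by Proposition \ref{prop:strong}(c). Parts (a) and (b) of that proposition give the $L^2$ bound. Proposition \ref{prop:block} gives
\[
\|\W^m_\Omega f\|_X\lesssim\sum_n\bigl(n^m\beta_n+n^{m+1}\beta_n'\bigr),
\]
and \eqref{eq:main} follows from \eqref{eq:cheb}.

If $m=0$, apply Lemma \ref{lem:blocks} to $\Omega$ with $\nu=1$. Then use Proposition \ref{prop:strong}(a) and the first assertion of Proposition \ref{prop:block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $x=(x_1,x')\in\R\times\R^{d-1}$. Choose an $8$-periodic Lipschitz function $\zeta$ with $0\le\zeta\le1$, equal to $0$ on $[0,1]$ and to $1$ on $[4,5]$. Put
\[
b(x)=\zeta(x_1)g(x),\qquad g(x)=\log^+(1/|x'|).
\]
The function $g$ is in BMO, and $g_Q\lesssim1+\log^+(1/\ell(Q))$. So $b$ has bounded means over cubes with $\ell(Q)\ge1$. On a smaller cube with center $z$, we have
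\[
|b-\zeta(z_1)g_Q|\le|g-g_Q|+C\ell(Q)g_Q .
\]
Hence $b\in\BMO(\Rd)$.

\medskip
\noindent{\bf The kernel.}
Let $C_r=\{\theta\in\Sd:|\theta-e_1|\le r\}$. Choose $u_i\ge4^i$, $i\ge1$, with $\Psi(u_i)\le4^{-i}\Phi_\nu(u_i)$. Define $r_i$ by
\[
\sigma(C_{r_i})\Phi_\nu(u_i)=2^i .
\]
Taking the $u_i$ large, we may assume that $r_i\le1/10$. Since $\sigma(C_{r_i})\le u_i^{-1/2}$, we have $\log(1/r_i)\gtrsim\log u_i$ for large $i$. The function $\Omega^+=\sup_iu_i\chi_{C_{r_i}}$ satisfies $\int\Psi(\Omega^+)\le\sum2^{-i}$, so it is also integrable. Moreover,
\begin{equation}\label{eq:blow}
\log^\nu(1/r_i)\int_{C_{r_i}}\Omega^+\dd\sigma\gtrsim2^i\qquad\text{for large }i .
\end{equation}
Let $O$ be the rotation by a right angle in the $(e_1,e_2)$-plane. Define
\[
\Omega(\theta)=\begin{cases}\Omega^+(\theta)-\Omega^+(-\theta),&\nu=m,\\
\Omega^+(\theta)+\Omega^+(-\theta)-\Omega^+(O\theta)-\Omega^+(-O\theta),&\nu=m+1.\end{cases}
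\]
The summands have disjoint supports. Thus $\Omega$ has mean zero and the required parity, and $\Psi(|\Omega|)\in L^1$.

\medskip
\noindent{\bf The test functions.}
Let $r=r_i$ with $i$ large. Put $L=0$ if $\nu=m$, and $L=\lfloor r^{-1/2}\rfloor$ if $\nu=m+1$. Let $w=16(L+1)r$, so that $w\le1/10$ and $\log(1/w)\approx\log(1/r)$. Consider
\[
Y=\bigcup_{|n|\le2L}[8n,8n+1]\times\{|y'|\le2w\},\qquad
Z=\bigcup_{|n|\le L}[8n+4,8n+5]\times\{|x'|\le w\}.
\]
Then $|Y|\approx|Z|$. We have $b=0$ almost everywhere on $Y$, and $b\ge\log(1/w)$ on $Z$.

If $x\in Z$ and $y\in Y$, then $|x_1-y_1|\ge3$ and $|x'-y'|\le3w$. So the direction of $x-y$ lies in $C_w\cup(-C_w)$, and it lies in $C_w$ when $L=0$. In both cases $K_\Omega(x-y)\ge0$.

Fix $x\in Z$ with $x_1\in[8n'+4,8n'+5]$. Let $\theta\in C_r$ and $0\le n\le L$. The numbers $u>0$ with
\[
x_1-u\theta_1\in[8(n'-n),\,8(n'-n)+1]
\]
form an interval on which $\int\mathrm du/u\ge1/(8n+5)$. For these $u$ we have $u|\theta'|\le2(8n+5)r\le w$, and so $x-u\theta\in Y$. By polar coordinates and \eqref{eq:blow}, for all $t<3$ and almost every $x\in Z$,
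\[
T^m_{\Omega,b,t}\chi_Y(x)\ge\log^m(1/w)\sum_{n=0}^L\frac1{8n+5}\int_{C_r}\Omega^+\dd\sigma
\gtrsim\log^\nu(1/r)\int_{C_r}\Omega^+\dd\sigma\gtrsim2^i .
\]
Since $|Z|\approx|Y|$, the endpoint estimate would force $\Phi_m(C2^{-i})\gtrsim_{\Omega,b}1$ for all large $i$, which is false. The same lower bound excludes boundedness on $L^p$. As it holds for all $t<3$, it applies to the principal value as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
We claim that, with Euclidean truncations, every atom $a$ satisfies
\begin{equation}\label{eq:atom}
\|\W_af\|_q\lesssim q'\|f\|_q\qquad(1<q\le2).
\end{equation}
Grant this. Then every $\omega$ with $\|\omega\|_{H^1}\le1$ and $\|\omega\|_\infty\le2^N$ is a dimensional constant times a regular $N$-block. So Propositions \ref{prop:strong}(b) and \ref{prop:block} give bounds $O(N^m)$, which we sum as in the proof of Theorem \ref{thm:main}.

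To prove the claim, note first that a mean zero function bounded by a dimensional constant is a constant multiple of a $2$-block. By Propositions \ref{prop:strong}(a) and \ref{prop:block} with $m=0$, its weak quadratic variation has strong type $(2,2)$ and weak type $(1,1)$. It therefore satisfies \eqref{eq:atom}, uniformly over all norms $\rho$ obeying \eqref{eq:rho}. This settles atoms with $r\ge1/2$.

If $r<1/2$, rotate so that $a$ is supported in $C_r$. Put
\[
\mathsf Dx=(x_1,rx'),\qquad\widetilde K(x)=r^{d-1}K_a(\mathsf Dx),\qquad\rho(x)=\max\{|\mathsf Dx|,\,|x|/3\}.
\]
The norm $\rho$ satisfies \eqref{eq:rho}. The kernel $\widetilde K$ is homogeneous of degree $-d$ and is supported in the cone $|x'|\le2x_1$. On this cone $\rho(x)=|\mathsf Dx|\ge|x|/3$, so $|\widetilde K(x)|\le3^d|x|^{-d}$. Also
\[
\log2\int_{\Sd}\widetilde K\dd\sigma=\int_{1<\rho(x)<2}\widetilde K(x)\dd x=\int_{1<|x|<2}K_a(x)\dd x=0 .
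\]
Finally,
\[
\int_{|y|>t}K_a(y)f(\mathsf Dx-y)\dd y=\int_{\rho(y)>t}\widetilde K(y)\,(f\circ\mathsf D)(x-y)\dd y .
\]
Thus \eqref{eq:atom} follows from the bounded case, applied to $\widetilde K$ and $\rho$.
\end{proof}

\end{document}
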